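\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{q}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Num}{\mathcal{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

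\title{Beyond Schanuel's error term for heights and morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a nonconstant morphism of projective spaces over a number field of degree $n\ge2$. In the count of rational points by the height of their image under $f$, we improve the saving in the error term from $1/n$ to $\max\{2/(n+1),(n^{1/3}+2)^{-2}\}$, with a constant polynomial in the height of $f$. A second estimate is uniform over the iterates of an endomorphism. It gives a power-saving error term for every Call--Silverman canonical height on projective space, and this error term is smaller than Schanuel's when $n\ge2$ and the map has good reduction everywhere.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation}
Let $K$ be a number field of degree $n$, let $m\ge1$, and let $H$ be the absolute multiplicative Weil height. For a real function $H'$ on $\P^m(K)$, write $\Num_{H'}(X)$ for the number of points with $H'(P)\le X$. Schanuel \cite{Sch} found the asymptotic behaviour of $\Num_H$. Building on work of Masser--Vaaler \cite{MV} and Widmer \cite{Wi}, Olechnowicz \cite[Theorem 1.3]{Ol} extended Schanuel's theorem to the heights $f^*H=H\circ f$.

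\begin{thm*}[Olechnowicz]
Let $f:\P^m\to\P^M$ be a morphism of degree $d\ge1$ over $K$. There is an explicit constant $c_K(f)>0$ such that
\[
\Num_{f^*H}(X)=c_K(f)X^{n(m+1)/d}+O\big(X^{(n(m+1)-1)/d}\big),
\]
with an additional factor $\log X$ in the error if $nm=1$.
\end{thm*}

The main term goes back to \cite{FMT,Pe}. The constant in the error term is expressed in \cite{Ol} through several invariants of $f$, among them Lipschitz parametrizations of the archimedean level sets of $f$.

Put $B=X^{n/d}$, and say that an error term $O(B^{m+1-\delta+\eps})$ has \emph{saving} $\delta$. The theorem above has saving $1/n$. This is what comes of estimating a lattice point error by the size of the boundary, and we know of no better saving valid for all $K$, even for $f=\mathrm{id}$. For the ideals of $\OO_K$, by contrast, Landau \cite[Satz 210]{La} obtained the saving $2/(n+1)$ a century ago, and Lao \cite{Lao} obtained $3/(n+6)$. Those results rest on the Dedekind zeta function. The height $f^*H$ has corners at the infinite places, and its zeta function has no known functional equation or Euler product in general.

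\begin{q}\label{q:1}
Is there a saving larger than $1/n$ for every morphism $f$?
\end{q}

Now let $f$ be an endomorphism of $\P^m$ of degree $d\ge2$, with canonical height $\widehat H_f=\lim_i(H\circ f^i)^{1/d^i}$ \cite{CS}. Olechnowicz proved that $\Num_{\widehat H_f}(X)\sim\widehat c_{K,f}X^{n(m+1)}$, where $\widehat c_{K,f}=\lim_ic_K(f^i)$ \cite[Theorem 2.7]{Ol}. He obtained no error term, because his estimate is not uniform over the iterates $f^i$. (For function fields, see Hsia \cite{Hs} and Takehira \cite{Ta}.) He raised the following question in \cite[Remark 2.8]{Ol}.

\begin{q}\label{q:2}
Is $\Num_{\widehat H_f}(X)=\widehat c_{K,f}X^{n(m+1)}+O(X^{n(m+1)-1}\log X)$, without the logarithm when $nm>1$?
\end{q}

We answer Question \ref{q:1} affirmatively for every $K\ne\Q$. We answer Question \ref{q:2} affirmatively when $n\ge2ms+2$, where $s$ is the number of primes of bad reduction, and we obtain a power saving in all cases; see Corollary \ref{cor:dyn}.

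\subsection*{Notation}
Write $\OO=\OO_K$ and let $\mf d$ be the different. The absolute value $|\cdot|_v$ at a place $v$ extends the standard one on $\Q$, and $n_v$ is the local degree. On tuples, $|\cdot|_v$ is the max norm and $\|\cdot\|$ is the Euclidean norm. The fractional ideal generated by a tuple $x$ is $\langle x\rangle$, and $H(f)$ is the height of the coefficient vector of $f$. Put
\[
K_\R=\prod_{v\mid\infty}K_v,\qquad V=K_\R^{m+1},\qquad N=\dim_\R V=n(m+1).
\]
For $\kappa\in K_\R$, or for a vector $\kappa=(\kappa_v)_{v\mid\infty}$ of positive reals, let $\Nm\kappa=\prod_v|\kappa_v|^{n_v}$. The same symbol denotes the norm of an ideal. For a positive vector $R$ let
\[
\BB(R)=\{z\in K_\R:|z_v|\le R_v\text{ for all }v\mid\infty\}.
\]
With $e(t)=e^{2\pi it}$, Fourier transforms and gradients on $V$ are taken with respect to the pairing $\Tr(\zeta\cdot z)$. The lattice dual to $\Lambda=\OO^{m+1}$ is then $\Lambda^*=(\mf d^{-1})^{m+1}$.

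\subsection*{Main results}

\begin{thm}\label{thm:main}
Let $f:\P^m\to\P^M$ be a morphism of degree $d\ge1$ over a number field $K$ of degree $n\ge2$. Put
\[
\delta_n=\max\Big\{\frac2{n+1},\ \frac1{(n^{1/3}+2)^2}\Big\}.
\]
For every $\eps>0$ there is a constant $A=A(K,m,M,d,\eps)$ such that, for all $X\ge1$,
\[
\big|\Num_{f^*H}(X)-c_K(f)X^{n(m+1)/d}\big|\le A\,H(f)^A\,X^{n(m+1-\delta_n)/d+\eps}.
\]
\end{thm}

\begin{thm}\label{thm:iter}
Let $f$ be an endomorphism of $\P^m$ of degree $d\ge2$ over a number field $K$ of degree $n\ge1$, with bad reduction at exactly $s$ finite places. Put
\[
\delta=\frac{2(m+1)}{2m(n+s)+n+1},
\]
and let $b=2$ if $(m,n,s)=(1,1,0)$ and $b=1$ otherwise. For all $i\ge0$ and $X\ge2$,
\[
\Num_{(f^i)^*H}(X^{d^i})=c_K(f^i)X^{n(m+1)}+O\big(X^{n(m+1-\delta)}(\log X)^b\big).
\]
The implied constant depends on $f$ and $K$, but not on $i$.
\end{thm}

\subsection*{Remarks}

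\begin{rmk}
We have $\delta_n>1/n$ for all $n\ge2$. The second term of $\delta_n$ is the larger for $n\ge78$, and $\delta_n\sim n^{-2/3}$. The case $f=\mathrm{id}$ sharpens Schanuel's theorem itself. For $K=\Q$ the saving $1$ cannot be improved, since $\gg p^m$ points have height exactly $p$ when $p$ is prime.
\end{rmk}

\begin{rmk}
We do not reach the optimal saving, for which the natural guess is $\frac12+\frac1{2n}$, as for ideals. Determining it includes the Gauss circle problem. Indeed, let $K=\Q(\sqrt{-1})$ and $f=\mathrm{id}$, and let $C(B)$ count the Gaussian integers of norm at most $B$. Then
\[
\sum_{\mf b\subseteq\OO}\Num_H\big((B/\Nm\mf b)^{1/2}\big)=\tfrac14\big(C(B)^{m+1}-1\big).
\]
By M\"obius inversion, a saving $\delta<1$ is equivalent to $C(B)=\pi B+O(B^{1-\delta+\eps})$. Hardy's theorem \cite{Ha} therefore caps the saving at $3/4$ for this field, while Theorem \ref{thm:main} gives $2/3$ for all $f$.
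\end{rmk}

\begin{rmk}
The shape $n^{-2/3}$ is that of Richert's bound in the $n$-fold divisor problem \cite[Chapter XII]{Ti}. The recently announced zero-free half-planes for Hecke $L$-functions (see \cite{Liu}) are not used here. The exponential sums attached to a general $f$ are not character sums.
\end{rmk}

\subsection*{Sketch}
After the usual reductions we count lattice points $x$ of size $T$ in a region $\Phi(x/T)\le u$. Here $\Phi$ is a sum of functions $\log\max_j|F_j|_v$, one for each infinite place. Its level sets need not be smooth and can contain large flat pieces. What we use instead is the identity $\Phi(\kappa z)=\Phi(z)+\log\Nm\kappa$ for $\kappa\in K_\R^\times$.

For the saving $2/(n+1)$ we linearize $\Phi$ on small balls, in the spirit of Voronoi. Averaging over $\kappa$ shows that the normal vector is rarely close to the dual lattice, and the corners are too thin to matter at this level.

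For the saving $n^{-2/3}$ the corners do matter. We resolve them at each place separately, which produces lopsided boxes that a unit brings back into shape. This device is familiar from Schmidt's partition method; see \cite{Wi2}. In each box the identity forces a high derivative of $\Phi$ to be large along an integral direction. We then apply a number field version of the derivative tests of Vinogradov and Heath-Brown \cite{HB}.

For iterates, $\Phi$ has no uniform smoothness. We show that its oscillation at scale $r$ is nevertheless $O(r\log(1/r))$ on average. This suffices for Hlawka's convolution method \cite{Hl}, because the identity alone supplies $n-1$ directions of curvature.

\subsection*{Plan}
Section \ref{sec:app} gives two applications, and Section \ref{sec:aux} collects preliminaries. Sections \ref{sec:geom} and \ref{sec:exp} prove the two lattice point estimates behind Theorem \ref{thm:main}. Section \ref{sec:iter} proves the one behind Theorem \ref{thm:iter}. Section \ref{sec:final} deduces both theorems.

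\section{Applications}\label{sec:app}

\subsection{Counting points in the image of a morphism}

\begin{cor}
Let $f$ and $K$ be as in Theorem \ref{thm:main}, and let $\gamma$ be the number of $\varphi\in\mathrm{PGL}_{m+1}(K)$ with $f\circ\varphi=f$. Put $\delta'=\delta_n$ if $m=1$ and $\delta'=\min\{\delta_n,1/2\}$ if $m>1$. The number of points of $f(\P^m(K))$ of height at most $X$ is
\[
\gamma^{-1}c_K(f)X^{n(m+1)/d}+O_{f,K,\eps}\big(X^{n(m+1-\delta')/d+\eps}\big).
\]
\end{cor}

\begin{proof}
By the thin set estimate in the proof of \cite[Theorem 2.1]{Ol}, this number differs from $\gamma^{-1}\Num_{f^*H}(X)$ by $O(X^{n/d})$ if $m=1$, and by $O(X^{n(m+1/2)/d}\log X)$ if $m>1$. Apply Theorem \ref{thm:main}.
\end{proof}

\subsection{An error term for the canonical height}

\begin{cor}\label{cor:dyn}
In the notation of Theorem \ref{thm:iter},
\[
\Num_{\widehat H_f}(X)=\widehat c_{K,f}X^{n(m+1)}+O\big(X^{n(m+1-\delta)}(\log X)^b\big).
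\]
In particular Question \ref{q:2} has a positive answer, with a power of $X$ to spare, if $n\ge2ms+2$. This includes every endomorphism with everywhere good reduction over every $K\ne\Q$.
\end{cor}

\begin{proof}
Uniformly on $\P^m(K)$ we have $\widehat H_f=(H\circ f^i)^{1/d^i}e^{O(d^{-i})}$. Apply Theorem \ref{thm:iter} at $Xe^{\pm Cd^{-i}}$, for a suitable constant $C$, and let $i\to\infty$. Finally, $n\delta>1$ exactly when $n>2ms+1$.
\end{proof}

When $n=2ms+1$, as for good reduction over $\Q$, the corollary misses Question \ref{q:2} by one factor of $\log X$. When $n\le2ms$ it misses by a power of $X$. We leave these cases open.

\section{Auxiliary results}\label{sec:aux}

In Sections \ref{sec:aux}--\ref{sec:exp}, constants in $\ll$ may depend on $K,m,M,d,\eps$ and on orders of differentiation, but not on $f$. We write $Y\lesssim Y'$ for $Y\ll H(f)^{O(1)}Y'$, where the exponent is allowed the same dependence.

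\subsection{Boxes and tubes}

\begin{lem}\label{lem:box}
Let $R$ be a positive vector and $\mf c$ a nonzero fractional ideal.
\begin{enumerate}[(i)]
\item Some unit $\upsilon$ satisfies $|\upsilon|_vR_v\asymp(\Nm R)^{1/n}$ for all $v\mid\infty$.
\item The box $\BB(R)$ contains $\asymp1+\Nm R/\Nm\mf c$ points of $\mf c$. The upper bound also holds for its translates.
\item The set $\BB(R)^{m+1}$ contains $\ll(\Nm R/\Nm\mf c)^{m+1}$ nonzero points of $\mf c^{m+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is Dirichlet's unit theorem. For (ii), multiply by an element of $K^\times$ to move $\mf c$ into a fixed finite set, and then by a unit to make the $R_v$ comparable. The claim is then clear. Part (iii) follows, as there is no nonzero point unless $\Nm R\ge\Nm\mf c$.
\end{proof}

The next statement is a case of Wongkew's theorem \cite{Won}.

\begin{lem}\label{lem:tube}
Let $Z\subset\R^l$ be the zero set of a nonzero polynomial of degree at most $D\ge1$. The points of the unit ball within distance $r$ of $Z$ have volume $\ll_lDr$.
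\end{lem}

If $Z$ is a cone, it follows that the unit vectors within distance $r$ of $Z$ have spherical measure $\ll_lDr$.

\subsection{Decomposing the height}
Let $F=(F_0,\dots,F_M)$ be a homogeneous lift of $f$, and put
\[
G_v=\frac1d\log|F(\cdot)|_v,\qquad \Phi(z)=\sum_{v\mid\infty}n_vG_v(z_v),\qquad\Psi(x)=\sum_{v\nmid\infty}n_v\big(G_v(x)-\log|x|_v\big).
\]
The function $\Phi$ is defined on $V^\circ=\prod_{v\mid\infty}(K_v^{m+1}\setminus0)$. If $x\in K^{m+1}$ represents $P$, then
\begin{equation}\label{eq:height}
H(f(P))^{n/d}=e^{\Phi(x)+\Psi(x)}/\Nm\langle x\rangle.
\end{equation}
Each summand of $\Psi$ is invariant under scaling, while
\begin{equation}\label{eq:hom}
\Phi(\kappa z)=\Phi(z)+\log\Nm\kappa\qquad(\kappa\in K_\R^\times).
\end{equation}

The group $2^\Z\times\OO^\times$ acts on the vectors $(\log\|z_v\|)_v$ through a full lattice, with finite kernel. We may therefore fix a smooth function $W\ge0$, compactly supported in $V^\circ$ and depending only on the norms $\|z_v\|$, such that
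\begin{equation}\label{eq:W}
\sum_{T\in2^\Z}\ \sum_{\upsilon\in\OO^\times}W(\upsilon z/T)=1\qquad(z\in V^\circ).
\end{equation}
Let $\KK=\{z:C^{-1}\le\|z_v\|\le C\text{ for all }v\}$ contain a neighbourhood of the support of $W$. The constant $C$ depends only on $K$ and $m$, and we enlarge it finitely many times without comment. For any function $\Phi$ satisfying \eqref{eq:hom},
\begin{equation}\label{eq:ray}
\text{each ray from $0$ meets }\{z\in\KK:|\Phi(z)-u|\le\beta\}\text{ in a set of length}\ll\beta.
\end{equation}

\subsection{Dependence on $f$}
For the proof of Theorem \ref{thm:main} we scale $F$ so that one coefficient equals $1$. At a real place, $\log F_j$ means $\log|F_j|$.

\begin{lem}\label{lem:f}\hfill
\begin{enumerate}[(i)]
\item On $\KK$ we have $e^{|\Phi|}\lesssim1$, and $\Phi$ has Lipschitz constant $\lesssim1$.
\item There is $r_0\le1$ with $r_0\gtrsim1$ and the following property. If $z\in\KK$ and $|F_j(z_v)|_v=|F(z_v)|_v$, then $\log F_j$ has an analytic branch on the ball of radius $r_0$ about $z_v$, and there $\partial^\alpha\log F_j\ll r_0^{-|\alpha|}$ for $|\alpha|\ge1$.
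\item We have $e^{|\Psi|}\lesssim1$. There are a finite set $S$ of finite places and a positive integer $q\lesssim1$ as follows. The summands of $\Psi$ outside $S$ vanish. If $v\in S$ and $|x-x'|_v\le|q|_v|x|_v$, then $|x'|_v=|x|_v$ and $G_v(x')=G_v(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Macaulay's bound (see \cite[Section 3]{Ol}), there are forms $E_{ij}$ with $X_i^D=\sum_jE_{ij}F_j$ for all $i$, where $D=(m+1)(d-1)+1$. This is a linear system of bounded size for the coefficients of the $E_{ij}$. By Cramer's rule we may take them to be quotients of its minors.

Let $C_v\ge1$ be the largest absolute value at $v$ of a coefficient of $F$ or of an $E_{ij}$. Then $\prod_vC_v^{n_v}\lesssim1$, and
\[
C_v^{-1}|x|_v^d\ll|F(x)|_v\ll C_v|x|_v^d,
\]
with implied constants $1$ at the finite places. This gives (i) and the bound for $\Psi$. It also shows that $F_j$ changes by at most half its size on a complex ball of radius $\gtrsim1$ about the point $z_v$ in (ii). So (ii) follows from Cauchy's estimates.

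Finally let $S=\{v\nmid\infty:C_v>1\}$ and $q=\prod_{v\in S}C_v^{3n_v}$. This is an integer with $|q|_v<C_v^{-2}$ for $v\in S$. Since $|F(x)-F(x')|_v\le C_v|x-x'|_v|x|_v^{d-1}$ whenever $|x'|_v\le|x|_v$, we obtain (iii).
\end{proof}

For $v\mid\infty$ let $Z_v\subset K_v^{m+1}$ be the union of the zero sets of those real polynomials $|F_j|_v^2-|F_l|_v^2$ that do not vanish identically. Let $Z=\{z\in V:z_v\in Z_v\text{ for some }v\}$. These sets are cones, to which Lemma \ref{lem:tube} applies with bounded degree.

On a ball that misses $Z_v$, one index $j_v$ attains $\max_j|F_j|_v$ throughout. So, away from $Z$,
\begin{equation}\label{eq:local}
\Phi(z)=\Tr\Big(\frac{\log F_{j_v}(z_v)}d\Big)_v,\qquad\nabla\Phi(z)=\Big(\frac{\nabla F_{j_v}(z_v)}{dF_{j_v}(z_v)}\Big)_v.
\end{equation}

\subsection{Discrepancy}
Fix $T\ge1$ and $a\in V$, and define
\[
\EE(g)=T^{-N}\sum_{x\in a+\Lambda}g(x/T)-\frac1{\det\Lambda}\int_Vg.
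\]
For smooth compactly supported $g$, Poisson summation gives
\begin{equation}\label{eq:poisson}
\EE(g)\ll\sum_{\xi\in\Lambda^*\setminus0}|\widehat g(T\xi)|.
\end{equation}
Our goal is to bound $\EE(W\one_{\Phi\le u})$ uniformly in $a$ and $u$. As this is trivially $\ll1$, we may assume that $T$ exceeds any given quantity that is $\lesssim1$.

\begin{lem}\label{lem:selberg}
Let $0\le w\ll1$ be supported in $\KK$ and in a ball of radius $\ll\rho$, where $\rho\le1$. For $\tau\ge1$,
\[
\EE(w\one_{\Phi\le u})\lesssim\frac{\rho^{N-1}}\tau+\int_{-\tau}^\tau|\EE(w\,e(t\Phi))|\frac{dt}{1+|t|}.
\]
\end{lem}

\begin{proof}
On $\KK$, the condition $\Phi\le u$ can be written $\Phi\in I$ for an interval $I$ of length $\lesssim1$. Selberg's functions \cite{Va} satisfy $\chi^-\le\one_I\le\chi^+$ and $\|\chi^\pm-\one_I\|_1=1/\tau$, and their Fourier transforms are supported in $[-\tau,\tau]$. Hence $\widehat{\chi^\pm}(t)\lesssim1/(1+|t|)$.

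By \eqref{eq:ray}, the image of $w\,dz$ under $\Phi$ has density $\ll\rho^{N-1}$. Replacing $\one_I$ by $\chi^\pm$ therefore changes the integral by $O(\rho^{N-1}/\tau)$. Now use $\chi^\pm(\Phi)=\int\widehat{\chi^\pm}(t)e(t\Phi)\,dt$.
\end{proof}

\section{Geometry of numbers}\label{sec:geom}

\begin{propn}\label{prop:landau}
We have $\EE(W\one_{\Phi\le u})\lesssim T^{-2n/(n+1)+\eps}$.
\end{propn}

\begin{proof}
We may assume $\eps<1/(2n+2)$. Put $\rho=T^{-n/(n+1)}$, so that
\[
\rho T=T^{1/(n+1)},\qquad(\rho T)^n=\rho^{-1}.
\]
It suffices to prove the bound $\rho^2T^{n\eps}\log T$. Write $W=\sum w$, where each $w\ge0$ is supported in a ball $D_w$ of radius $\asymp\rho$, the balls have bounded overlap, and $\partial^\alpha w\ll\rho^{-|\alpha|}$. The balls meeting $\{\Phi=u\}$ lie in a shell
\[
\mathcal S=\{z\in\KK:|\Phi(z)-u|\le L\rho\},\qquad L\lesssim1,
\]
which has volume $\lesssim\rho$ by \eqref{eq:ray}. Below, $J$ is a sufficiently large integer.

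\smallskip\noindent\textit{Balls missing the level set.}
On such a ball $\one_{\Phi\le u}$ is constant. By \eqref{eq:poisson}, these balls contribute $\ll(\rho T)^{-J}\ll\rho^2$ in total.

\smallskip\noindent\textit{Balls meeting both the level set and $Z$.}
By Lemma \ref{lem:tube} their union subtends a solid angle $\ll\rho$. By \eqref{eq:ray} it has volume $\lesssim\rho^2$, so there are $\lesssim\rho^{2-N}$ such balls.

Comparing $g(x/T)$ with the mean of $g$ on a cell of the lattice bounds $|\EE(g)|$ by a constant times the integral of the oscillation of $g$ at scale $O(1/T)$. For $g=w\one_{\Phi\le u}$, the factor $w$ contributes $\ll\rho^N/(\rho T)$. The indicator oscillates only where $|\Phi-u|\lesssim1/T$, and so contributes $\lesssim\rho^{N-1}/T$. The total over these balls is $\lesssim\rho/T\le\rho^2$.

\smallskip\noindent\textit{Balls meeting the level set but not $Z$.}
There are $\lesssim\rho^{1-N}$ of these. Apply Lemma \ref{lem:selberg} to each with $\tau=\rho^{-2}$. The first terms sum to $\lesssim\rho^2$.

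Let $|t|\le\tau$ and $z\in D_w$. After we subtract from $t\Phi$ its linear Taylor polynomial at $z$, the derivatives of order $j\ge1$ are $\lesssim\rho^{-j}$ on $D_w$. Integration by parts gives
\[
\widehat{w\,e(t\Phi)}(\zeta)\lesssim\rho^N\big(1+\rho\|\zeta-t\nabla\Phi(z)\|\big)^{-J}.
\]
Let $\chi$ be the indicator of the union of the balls of radius $T^\eps/\rho$ about the points of $T\Lambda^*\setminus0$. This radius is much smaller than $T$. Summing over $\zeta=T\xi$ and averaging over $z\in D_w$, we find
\[
\EE(w\,e(t\Phi))\lesssim\int_{D_w}\big(\chi(t\nabla\Phi(z))+T^{-3}\big)\,dz.
\]
Since $\chi$ is even, it remains to bound
\[
I=\int_0^\tau\int_{\mathcal S}\chi(t\nabla\Phi(z))\,dz\,\frac{dt}t.
\]

Let $\mathcal U$ be the set of $\kappa\in K_\R$ with $\Nm\kappa=1$ and $\frac12\le|\kappa_v|\le2$ for all $v$. Give it the Haar measure of the group $\{\Nm\kappa=1\}$. Multiplication by $\kappa\in\mathcal U$ preserves volume, $\Phi$ and $Z$. It maps $\mathcal S$ into the shell $\mathcal S'$ defined by a larger $\KK$, and $\nabla\Phi(\kappa^{-1}z)=\kappa\nabla\Phi(z)$ by \eqref{eq:local}. Substituting and averaging over $\kappa$,
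\[
I\ll\int_{\mathcal S'}\int_0^\tau\int_{\mathcal U}\chi(t\kappa\nabla\Phi(z))\,d\kappa\,\frac{dt}t\,dz.
\]
Under $y=t\kappa$, the measure $d\kappa\,dt/t$ becomes a multiple of $dy/\Nm y$ on $K_\R^\times$. For fixed $z$, a range $t_0\le t\le2t_0$ thus contributes
\begin{equation}\label{eq:dyadic}
\ll t_0^{-n}\vol\{y\in K_\R:\|y\|\ll t_0,\ \chi(y\nabla\Phi(z))=1\}.
\end{equation}

Euler's identity gives $z_v\cdot\nabla\Phi(z)_v=1$ for each $v$. Hence
\[
\|y\|\ll\|y\nabla\Phi(z)\|\lesssim\|y\|.
\]
The points $y\nabla\Phi(z)$ with $\|y\|\ll t_0$ therefore lie in an $n$-dimensional disc of radius $\lesssim t_0$. This disc meets none of the balls defining $\chi$ unless $t_0\gtrsim T$. In that case it meets $\lesssim(t_0/T)^n$ of them, and each accounts for a set of $y$ of volume $\ll(T^\eps/\rho)^n$.

So \eqref{eq:dyadic} is $\lesssim T^{n\eps}(\rho T)^{-n}=T^{n\eps}\rho$, and it vanishes for all but $O(\log T)$ dyadic values of $t_0$. As $\vol\mathcal S'\lesssim\rho$, we conclude that $I\lesssim\rho^2T^{n\eps}\log T$.
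\end{proof}

\section{Exponential sums}\label{sec:exp}

\subsection{A derivative test}
We use Wooley's proof of Vinogradov's mean value theorem over number fields \cite[Corollary 15.3]{Woo}, in the following form. Let $k\ge2$ and $p=k(k-1)/2$. Then the system
\begin{equation}\label{eq:vmvt}
h_1^j+\dots+h_p^j=h_{p+1}^j+\dots+h_{2p}^j\qquad(1\le j\le k-1)
\end{equation}
has $\ll_{K,k,\eps}Y^{np+\eps}$ solutions in elements of $\OO$ whose coordinates in a fixed integral basis are at most $Y\ge1$ in absolute value. The system is homogeneous. So by Lemma \ref{lem:box}(i) it has $\ll(\Nm L)^{p+\eps}$ solutions in $\OO\cap\BB(L)$, for any positive vector $L$ with $\Nm L\ge1$.

\begin{lem}\label{lem:test}
Let $k\ge3$, let $R$ be a positive vector with $U=\Nm R$, and let $\Theta\ge1$ satisfy $\Theta^n\le U^{k-1}$. Let $w$ be smooth and supported in $\BB(R)$, with $\partial^\alpha w\ll\prod_vR_v^{-|\alpha_v|}$. For each $v\mid\infty$ let $\varphi_v$ be a $K_v$-valued analytic function on the disc $|z|\le4R_v$ of $K_v$, satisfying
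\[
\varphi_v^{(j)}\ll_j\Theta R_v^{-j}\quad(j\ge k),\qquad|\varphi_v^{(k)}-b_v|\le\tfrac12|b_v|,
\]
where $b_v$ is a constant with $|b_v|\ge\mu_v\Theta R_v^{-k}$ and $0<\mu_v\le1$. Then
\[
\sum_{\ell\in\OO}w(\ell)\,e(\Tr\varphi(\ell))\ll_kU^{1+\eps}\big(\Theta^{n/k}\Nm\mu\big)^{-1/(k(k-1))}.
\]
\end{lem}

\begin{proof}
Put $L_v=R_v\Theta^{-1/k}$ and $\mathcal H=\OO\cap\BB(L)$. Then $\Nm L\ge U^{1/k}\ge1$ and $|\mathcal H|\asymp\Nm L$. The sum equals
\[
\frac1{|\mathcal H|}\sum_{\ell\in\OO\cap\BB(2R)}S_\ell,\qquad S_\ell=\sum_{h\in\mathcal H}w(\ell+h)\,e(\Tr\varphi(\ell+h)).
\]
Let $\alpha_j(\ell)=\varphi^{(j)}(\ell)/j!$, and for $\beta\in K_\R^{k-1}$ define
\[
\Omega_\ell=\prod_{j=1}^{k-1}\big(\alpha_j(\ell)+\BB(L^{-j})\big),\qquad g(\beta)=\sum_{h\in\mathcal H}e\Big(\Tr\sum_{j=1}^{k-1}\beta_jh^j\Big).
\]
Note that $\vol\Omega_\ell\asymp(\Nm L)^{-p}$.

Fix $\beta\in\Omega_\ell$. By Taylor's theorem, and since $\Theta(L_v/R_v)^k=1$, the function
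\[
z\longmapsto w(\ell+Lz)\,e\Big(\Tr\Big(\varphi(\ell+Lz)-\varphi(\ell)-\sum_{j=1}^{k-1}\beta_j(Lz)^j\Big)\Big)
\]
has bounded derivatives of each order on the box $|z_v|\le2$. Multiply it by a smooth cutoff equal to $1$ on the unit box. Fourier inversion and H\"older's inequality then give
\[
|S_\ell|^{2p}\ll g^*(\beta):=\int_{K_\R}\frac{|g(\beta_1+\zeta/L,\beta_2,\dots,\beta_{k-1})|^{2p}}{(1+\|\zeta\|)^{n+1}}\,d\zeta.
\]
The function $g^*$ is periodic modulo $(\mf d^{-1})^{k-1}$. By orthogonality and the bound for \eqref{eq:vmvt}, its integral over a period is $\ll(\Nm L)^{p+\eps}$. Averaging over $\beta\in\Omega_\ell$ and summing over $\ell$, we get
\[
\sum_\ell|S_\ell|^{2p}\ll\nu\,(\Nm L)^{2p+\eps}.
\]
Here $\nu$ is the maximum over $\beta$ of the number of pairs $(\ell,\gamma)$ with $\ell\in\OO\cap\BB(2R)$, $\gamma\in(\mf d^{-1})^{k-1}$ and $\beta+\gamma\in\Omega_\ell$.

We bound $\nu$ with Lemma \ref{lem:box}(ii). As $\ell$ varies, $\gamma_{k-1}$ stays in a box with radii $\ll\Theta R_v^{1-k}$. It therefore takes $\ll1+\Theta^nU^{1-k}\ll1$ values. Next,
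\[
|\varphi_v^{(k-1)}(z)-\varphi_v^{(k-1)}(z')|\ge\tfrac12|b_v||z-z'|.
\]
So, given $\gamma_{k-1}$, the element $\ell$ lies in a box with radii $\ll L_v^{1-k}/|b_v|\le L_v/\mu_v$. Given $\ell$, there are $O(1)$ choices for each remaining $\gamma_j$, because $\Nm L\ge1$. Hence
\[
\nu\ll\frac{\Nm L}{\Nm\mu}=\frac U{\Theta^{n/k}\Nm\mu}.
\]
By H\"older's inequality the original sum is $\ll U^{1+\eps}(\nu/U)^{1/(2p)}$, as required.
\end{proof}

\subsection{Fields of large degree}

\begin{propn}\label{prop:vino}
Let $n\ge64$ and $\eta=(n^{1/3}+2)^{-2}$. Then $\EE(W\one_{\Phi\le u})\lesssim T^{-n\eta+\eps}$.
\end{propn}

\begin{proof}
Note that $\eta\le1/36$. By Lemma \ref{lem:selberg}, it suffices to prove
\begin{equation}\label{eq:goal}
\EE(W\,e(t\Phi))\lesssim T^{-n\eta+\eps}\qquad(|t|\le T^{n\eta}).
\end{equation}

\smallskip\noindent\textit{Step 1---Resolving the corners.}
Put $r_1=c\,r_0^{n+1}$, where $c>0$ is a sufficiently small constant. For each $v\mid\infty$ take a Whitney partition of unity on $K_v^{m+1}\setminus Z_v$ \cite[Chapter VI, \S1]{St1}, with the large cubes subdivided. Each member $\psi\ge0$ is supported in a ball that misses $Z_v$ and has dyadic radius $r_v\le r_1$. On that ball,
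\[
r_v\asymp\min\{r_1,\dist(\cdot,Z_v)\},\qquad\partial^\alpha\psi\ll r_v^{-|\alpha|}.
\]
The balls have bounded overlap.

Taking products over $v$ and multiplying by $W$, we get functions $w_D$ that sum to $W$ away from $Z$. Each is supported in a product $D$ of balls with radii $r=(r_v)$. We discard those that vanish identically. By Lemma \ref{lem:tube}, and since $n_v\le2$, the sets $D$ with a given $r$ satisfy
\begin{equation}\label{eq:layer}
\sum_D\vol D\lesssim\prod_vr_v\le(\Nm r)^{1/2}.
\end{equation}
Call $D$ \emph{large} if $\Nm r\ge T^{-2n\eta}$. There are $O((\log T)^n)$ such vectors $r$.

Let $W_0=W-\sum_{D\text{ large}}w_D$, so that $0\le W_0\le W$. If $W_0(z)\ne0$, then
\[
\prod_v\min\{1,\dist(z_v,Z_v)\}^{n_v}\lesssim T^{-2n\eta}.
\]
Such $z$ lie in $O((\log T)^n)$ sets of the form
\[
\{z\in\KK:\min\{1,\dist(z_v,Z_v)\}\le r_v\text{ for all }v\},
\]
where the $r_v\le1$ are dyadic and $T^{-2n\eta}\le\Nm r\lesssim T^{-2n\eta}$.

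By Lemma \ref{lem:tube}, each of these sets is covered by $\ll\prod_vr_v^{1-n_v(m+1)}$ products of balls with radii $r_v$. By Lemma \ref{lem:box}(ii), each product contains $\ll(T^n\Nm r)^{m+1}$ points $x/T$ with $x\in a+\Lambda$. Each set thus contributes $\ll\prod_vr_v\lesssim T^{-n\eta}$, and
\begin{equation}\label{eq:rest}
T^{-N}\sum_{x\in a+\Lambda}W_0(x/T)+\int_VW_0\lesssim T^{-n\eta}(\log T)^n.
\end{equation}

\smallskip\noindent\textit{Step 2---The range $|t|\le T^{1-3\eta}$.}
Let $D$ be large and put $R_v=Tr_v/(1+|t|)$, so that $\Nm R\gg T^{n\eta}$. Integrating by parts at one place at a time, with Lemma \ref{lem:f}(ii), we get
\[
\widehat{w_De(t\Phi)}(T\xi)\ll\vol D\cdot\big(\max_vR_v\|\xi_v\|\big)^{-N-1}.
\]
The lattice $\Lambda^*$ is stable under units. By Lemma \ref{lem:box}(i), the sum over $\xi\ne0$ is therefore
\[
\ll\vol D\cdot(\Nm R)^{-(N+1)/n}\ll\vol D\cdot T^{-n\eta}.
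\]
Together with \eqref{eq:poisson}, \eqref{eq:layer} and \eqref{eq:rest}, this proves \eqref{eq:goal} in this range.

\smallskip\noindent\textit{Step 3---The range $|t|=T^\lambda$ with $1-3\eta<\lambda\le n\eta$.}
By \eqref{eq:hom} and integration by parts along rays, $\int We(t\Phi)\ll_J|t|^{-J}$ for every $J$. So the integral is negligible. By \eqref{eq:layer} and \eqref{eq:rest}, it suffices to show for each large $D$ that
\begin{equation}\label{eq:boxgoal}
\sum_{x\in a+\Lambda}w_D(x/T)\,e(t\Phi(x/T))\ll T^N\vol D\cdot(\Nm r)^{-1/2}T^{-n\eta+\eps}.
\end{equation}

Put $k=\max\{3,1+\lceil\lambda/(1-2\eta)\rceil\}$. We claim that
\begin{equation}\label{eq:k}
k\le n\qquad\text{and}\qquad\lambda\ge\eta k^2(k-1).
\end{equation}
If $k=3$ this holds because $18\eta\le1/2<\lambda$. Suppose $k\ge4$. Put $\sigma=n^{1/3}\ge4$ and $\Gamma=1/\eta-2=\sigma^2+4\sigma+2$. Then $(\sigma-2)\Gamma\ge\sigma^3$, so
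\[
k-2<\frac\lambda{1-2\eta}\le\frac n\Gamma\le\sigma-2.
\]
Hence $k<\sigma$, and $k^2(k-1)/(k-2)\le k^2+k+4\le\Gamma$. It follows that $\eta k^2(k-1)\le(1-2\eta)(k-2)<\lambda$, proving \eqref{eq:k}.

Next we choose a direction. Let $(c_v)$ be the centre of $D$, let $j_v$ be as in \eqref{eq:local}, and put
\[
P_v(y)=\frac1d\,\frac{\partial^k}{\partial\ell^k}\Big|_{\ell=0}\log F_{j_v}(c_v+\ell y).
\]
This is a form of degree $k$ in $y$. Homogeneity of $F_{j_v}$ gives $|P_v(c_v)|=(k-1)!$, so some coefficient of $P_v$ is $\gg1$. A product of at most $n$ nonzero forms of degree $k$ cannot vanish on all of $\{0,\dots,nk\}^{m+1}$. By compactness of the unit spheres in the spaces of forms, some $y$ in this grid satisfies $|P_v(y)|\gg1$ for every $v\mid\infty$.

Split $a+\Lambda$ into cosets of $\OO y$, and put $R_v=2Tr_v$ and $U=\Nm R$. A coset that meets $TD$ has $\gg U$ points in a fixed concentric enlargement of $TD$, which contains $\ll U^{m+1}$ points in all. So $\ll U^m$ cosets meet $TD$.

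In such a coset choose $x\in TD$. We apply Lemma \ref{lem:test} with $\Theta=|t|$ and
\[
w(\ell)=w_D\Big(\frac{x+\ell y}T\Big),\qquad\varphi_v(\ell)=\frac td\log F_{j_v}\Big(\frac{x_v+\ell y}T\Big),\qquad b_v=\frac{tP_v(y)}{T^k}.
\]
The upper bounds on derivatives follow from Lemma \ref{lem:f}(ii). The same lemma and the choice of $r_1$ give
\[
|\varphi_v^{(k)}-b_v|\ll|t|T^{-k}r_0^{-k-1}r_1\le c\,|t|T^{-k},
\]
which is at most $|b_v|/2$ when $c$ is small. We may take $\mu_v\asymp r_v^k$. Finally $\Theta^n\le U^{k-1}$, because $U\ge T^{n(1-2\eta)}$ and $k-1\ge\lambda/(1-2\eta)$.

The sum over the coset is therefore
\[
\ll U^{1+\eps}(\Nm r)^{-1/(k-1)}T^{-n\lambda/(k^2(k-1))}\le U^{1+\eps}(\Nm r)^{-1/2}T^{-n\eta},
\]
by \eqref{eq:k}. Since $U^{m+1}\asymp T^N\vol D$, this proves \eqref{eq:boxgoal} after renaming $\eps$.
\end{proof}

\section{Iterates}\label{sec:iter}

In this section $f$ and $\delta$ are as in Theorem \ref{thm:iter}. Constants may depend on $f$ and $K$, but never on $i$. Let $S$ be the set of bad finite places, and let $\mf p_v$ be the prime at $v\in S$. Fix a lift $F$ of $f$, and form $G_v$, $\Phi$, $\Psi$ from the lift $F^i$ of $f^i$. Then
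\begin{equation}\label{eq:tele}
G_v(z)=\log|z|_v+\sum_{j<i}d^{-j-1}u_j(z),\qquad u_j(z)=\log\frac{|F^{j+1}(z)|_v}{|F^j(z)|_v^d}.
\end{equation}
The $u_j$ are scale-invariant and uniformly bounded. At a good finite place they equal the constant $\log|F|_v$, which is zero for almost all $v$. So $\Phi\ll1$ on $\KK$, and $\Psi$ is a uniformly bounded function on $\prod_{v\in S}\P^m(K_v)$.

\subsection{Mean oscillation}
Let $\Sigma_v\subset K_v^{m+1}$ be the Euclidean unit sphere if $v\mid\infty$, and the set $\{|z|_v=1\}$ if $v\in S$. Let $0<r\le1/2$ and $\omega\in\Sigma_v$. For $v\mid\infty$, let $\osc_rg(\omega)$ be the oscillation of $g$ on the ball of radius $r$ about $\omega$. For $v\in S$, let it be the oscillation on the class of $\omega$ modulo $\mf p_v^{e_v}$, where $e_v$ is least with $\Nm\mf p_v^{e_v}\ge1/r$.

\begin{lem}\label{lem:osc}
For $v\mid\infty$ and for $v\in S$ we have $\int_{\Sigma_v}\osc_rG_v\ll r\log(1/r)$.
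\end{lem}

\begin{proof}
By \eqref{eq:tele} it suffices to show $\int\osc_ru_j\ll d^jr$, since $\sum_jd^{-j}\min\{1,d^jr\}\ll r\log(1/r)$. Note that no coordinate of $F^j$ is the zero polynomial, as $f^j$ is a morphism.

Let $v\mid\infty$. By continuity, $\osc_ru_j(\omega)$ is the measure of the set of values $c$ taken by $u_j$ within distance $r$ of $\omega$. The level set $\{u_j=c\}$ lies in the zero set of
\[
\prod_{a,b}\big(|F_a^{j+1}|^2-e^{2c}|F_b^j|^{2d}\big).
\]
This is a real form of degree $O(d^j)$, and it is nonzero for all but finitely many $c$. Apply Lemma \ref{lem:tube} and integrate over the bounded range of $c$.

Let $v\in S$, with uniformizer $\pi$, and put $e=e_v$. It suffices to show that a nonzero polynomial $P$ of degree $D$ has nonconstant absolute value on at most $(m+1)D\Nm\mf p_v^{em}$ of the $\Nm\mf p_v^{e(m+1)}$ classes modulo $\pi^e$. Indeed, we then apply this to the coordinates of $F^j$ and $F^{j+1}$.

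Suppose $|P|_v$ is not constant on the class of $c$, and expand $P(c+\pi^ez)$ in $z$. Some coefficient of largest absolute value belongs to a nonconstant monomial, say one involving $z_l$. Fix $l$ and representatives $c_a$ of the classes with $a\ne l$, and substitute $X_a=c_a+\pi^ez_a$ for $a\ne l$. Then $P$ becomes a nonzero polynomial in $X_l$ over the field $K_v(z_a:a\ne l)$ with the Gauss norm. By its Newton polygon it has a root, in an extension field, with $|X_l-c_l|\le|\pi|^e$. These discs are disjoint for distinct classes $c_l$, so at most $D$ classes $c_l$ can occur.
\end{proof}

\subsection{Curvature from homogeneity}

\begin{lem}\label{lem:decay}
Let $\Phi'$ be any measurable function on $V^\circ$ satisfying \eqref{eq:hom}, and put $\theta=(n+1)/(2n)$. Uniformly in $\Phi'$ and $u$,
\[
\widehat{W\one_{\Phi'\le u}}(\zeta)\ll\log(2+\|\zeta\|)\prod_{v\mid\infty}(1+\|\zeta_v\|)^{-n_v\theta}.
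\]
\end{lem}

\begin{proof}
Write $z=\kappa\omega$ with $\kappa\in K_\R$ and $\omega\in\prod_{v\mid\infty}\Sigma_v$. The transform is a constant multiple of the integral over $\omega$ of
\begin{equation}\label{eq:inner}
\int_{\log\Nm\kappa\,\le\,u-\Phi'(\omega)}W(\kappa\omega)(\Nm\kappa)^m\,e\big(-\Tr(\kappa\,\zeta\cdot\omega)\big)\,d\kappa.
\end{equation}
The weight here is smooth, compactly supported in $K_\R^\times$, and independent of $\omega$.

The hypersurface $\Nm\kappa=1$ has nonvanishing Gaussian curvature. To see this, note that it is an orbit of a linear group and that
\[
\log\Nm(1+h)=\Tr h-\tfrac12\Tr h^2+O(\|h\|^3).
\]
The form $\Tr h^2$ is nondegenerate on the hyperplane $\Tr h=0$, because $\Tr1\ne0$.

Smooth compactly supported measures on such a hypersurface have Fourier decay of order $(n-1)/2$ \cite[Chapter VIII, \S3.1]{St2}. By repeated use of the divergence theorem, \eqref{eq:inner} is therefore
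\[
\ll(1+\|\zeta\cdot\omega\|)^{-(n+1)/2}\ll\prod_v(1+|\zeta_v\cdot\omega_v|)^{-n_v\theta}.
\]
For $n=1$ this is elementary. The bound is uniform, since only a compact family of dilates of the hypersurface meets the support of the weight.

Finally, the set of $\omega_v\in\Sigma_v$ with $|\zeta_v\cdot\omega_v|\le\beta\|\zeta_v\|$ has measure $\ll\beta^{n_v}$. Integration over $\omega$ gives the lemma. The logarithm is needed only when $\theta=1$, that is, when $n=1$.
\end{proof}

\subsection{Counting lattice points}
Give $Y=\prod_{v\in S}\Sigma_v$ the Haar measure for which each unit polydisc has volume $1$.

\begin{propn}\label{prop:iter}
Fix a nonzero integral ideal $\mf a$ prime to $S$. For $T\ge2$ and $u\in\R$,
\begin{multline*}
\sum_{\substack{x\in\mf a^{m+1}\\|x|_v=1\ (v\in S)}}W(x/T)\,\one_{\Phi(x/T)+\Psi(x)\le u}\\
=\frac{T^N}{\det\mf a^{m+1}}\int_Y\int_VW(z)\,\one_{\Phi(z)+\Psi(y)\le u}\,dz\,dy+O(T^{N-n\delta}\log T).
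\end{multline*}
\end{propn}

\begin{proof}
We may assume $T$ is large. Put $r=T^{-n\delta}$, and let
\[
\mf q=\prod_{v\in S}\mf p_v^{e_v},\qquad\mf s=\prod_{v\in S}\mf p_v,
\]
so that $\Nm\mf q\asymp r^{-s}$.

\smallskip\noindent\textit{Smoothing.}
Let $\Phi^+(z)$ and $\Phi^-(z)$ be the supremum and infimum of $\Phi$ on the product of the balls of radius $Cr\|z_v\|$ about $z_v$, for a large constant $C$. Both satisfy \eqref{eq:hom}. Let $\Psi^\pm(y)$ be the supremum and infimum of $\Psi$ on the class of $y\in Y$ modulo $\mf q$.

Take a smooth function $\phi\ge0$ of integral $1$ supported in the unit ball of $V$, and put $\phi_r(z)=r^{-N}\phi(z/r)$. For $y\in\mf a^{m+1}/(\mf q\mf a)^{m+1}$ define
\[
g_y^\pm=\big(W\one_{\Phi^\pm+\Psi^\pm(y)\le u}\big)*\phi_r
\]
if $y$ is primitive at every $v\in S$, and $g_y^\pm=0$ otherwise. For $x$ in a primitive class $y$,
\[
g_y^+(z)-O(r)\one_\KK(z)\le W(z)\one_{\Phi(z)+\Psi(x)\le u}\le g_y^-(z)+O(r)\one_\KK(z).
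\]
The terms $O(r)$ contribute $O(rT^N)$ to the sum.

Apply Poisson summation in each class, and let $\mathbf E_y$ denote the mean over all classes. We obtain
\begin{equation}\label{eq:pois2}
\sum_y\sum_{x\equiv y}g_y^\pm(x/T)=\frac{T^N}{\det\mf a^{m+1}}\sum_{\xi\in((\mf a\mf q\mf d)^{-1})^{m+1}}\mathbf E_y\,\widehat{g_y^\pm}(T\xi)\,e(\Tr\xi\cdot y).
\end{equation}
The two terms with $\xi=0$ enclose the stated main term. By \eqref{eq:ray} and Lemma \ref{lem:osc} they differ by $O(T^Nr\log T)$.

\smallskip\noindent\textit{Nonzero frequencies.}
For $\xi\ne0$, define $\mf e\mid\mf q$ by $\mf a\langle\xi\rangle+\mf d^{-1}=(\mf e\mf d)^{-1}$. We have $g_{cy}^\pm=g_y^\pm$ for $c\in(\OO/\mf q)^\times$. The set $(\OO/\mf q)^\times$ is a union of cosets of $\mf s/\mf q$. Hence the mean of $e(\Tr c\,\xi\cdot y)$ over $c$ vanishes unless $\xi\cdot y\in(\mf s\mf d)^{-1}$. As $\xi\cdot y$ is uniformly distributed in $(\mf e\mf d)^{-1}/\mf d^{-1}$, this happens for a proportion $\ll1/\Nm\mf e$ of the classes $y$.

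By Lemma \ref{lem:decay}, the mean in \eqref{eq:pois2} is therefore
\[
\ll_J\frac1{\Nm\mf e}\cdot\frac{\log(2+T\|\xi\|)}{(1+rT\|\xi\|)^J}\prod_{v\mid\infty}(1+T\|\xi_v\|)^{-n_v\theta}.
\]
Fix $\mf e$ and dyadic numbers $A_v\ge1$. By Lemma \ref{lem:box}(iii), there are $\ll T^{-N}(\Nm A\cdot\Nm\mf e)^{m+1}$ such $\xi\ne0$ with $1+T\|\xi_v\|\asymp A_v$ for all $v$. The nonzero frequencies thus contribute to \eqref{eq:pois2} at most a constant times
\[
\sum_{\mf e\mid\mf q}\Nm\mf e^m\sum_A\frac{(\Nm A)^{m+1-\theta}\log(2\max A_v)}{(1+r\max A_v)^J}\ll r^{-sm-N+(n+1)/2}\log T.
\]
By the definition of $\delta$ we have $r^{-sm-N+(n+1)/2}=T^Nr$, which completes the proof.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:final}

We treat the two theorems together, following the outline of Schanuel's argument. For Theorem \ref{thm:main}, put $h=(f^*H)^{n/d}$ and take $S$ from Lemma \ref{lem:f}. For Theorem \ref{thm:iter}, put $h=((f^i)^*H)^{n/d^i}$ and take $S$ from Section \ref{sec:iter}. In that case $\lesssim$ means $\ll$, uniformly in $i$.

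Fix integral representatives $\mf a$ of the ideal classes. For Theorem \ref{thm:main} we choose them independently of $f$, and for Theorem \ref{thm:iter} we choose them prime to $S$.

\smallskip\noindent\textit{Step 1---Lifting to affine space.}
Let $\mf b$ range over the nonzero integral ideals prime to $S$, and put
\begin{equation}\label{eq:M}
\mathcal M(B)=\sum_{\mf b}\Num_h(B/\Nm\mf b).
\end{equation}
A pair $(P,\mf b)$ determines a unique $\mf a$ and a unique $\OO^\times$-orbit of representatives $x$ of $P$ with $\langle x\rangle=\mf a\mf b$. By \eqref{eq:height}, the condition $h(P)\Nm\mf b\le B$ reads $\Phi(x)+\Psi(x)\le\log(B\Nm\mf a)$. Units act freely on nonzero vectors, so \eqref{eq:hom} and \eqref{eq:W} give
\begin{equation}\label{eq:M2}
\mathcal M(B)=\sum_{\mf a}\sum_{T\in2^\Z}\ \sideset{}{^*}\sum_{x\in\mf a^{m+1}}W(x/T)\,\one_{\Phi(x/T)+\Psi(x)\le\log(B\Nm\mf a/T^n)}.
\end{equation}
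The star means that $\langle x\rangle\mf a^{-1}$ is prime to $S$.

\smallskip\noindent\textit{Step 2---Counting at each scale.}
For Theorem \ref{thm:iter}, the inner sum is evaluated by Proposition \ref{prop:iter} when $T\ge2$.

For Theorem \ref{thm:main}, put $q'=q\Nm\mf a$ and split $\mf a^{m+1}$ into $\lesssim1$ cosets of $q'\Lambda$. By Lemma \ref{lem:f}(iii), the starred condition depends only on the coset, and $\Psi$ is constant on each coset that satisfies it. Divide by $q'$, and apply Propositions \ref{prop:landau} and \ref{prop:vino} with $T/q'$ in place of $T$. For $T\ge q'$, each coset contributes its volume term with an error $\lesssim T^{N-n\delta_n+\eps}$. Here we use that $\delta_n=2/(n+1)$ for $n<64$.

In both cases the smaller values of $T$ contribute $\lesssim1$ in total, both to the sums and to the volume terms. Indeed, the sums are empty once $T$ is below a constant, and the volume terms are $\ll T^N$. Both the sums and the volume terms vanish unless $T^n\lesssim B$.

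\smallskip\noindent\textit{Step 3---The main term.}
Summed over all $T$, the volume terms form a combination of integrals
\[
\int_V\sum_TW(z/T)\,\one_{\Phi(z)\le\log B+\beta}\,dz,
\]
with coefficients and shifts $\beta$ independent of $B$. By \eqref{eq:W}, such an integral is the volume of the quotient of $\{\Phi\le\log B+\beta\}$ by $\OO^\times$. By \eqref{eq:hom}, it is proportional to $B^{m+1}$. So there is a constant $c'\lesssim1$ such that, for $B\ge1$,
\[
\mathcal M(B)-c'B^{m+1}\lesssim
\begin{cases}
B^{m+1-\delta_n+\eps}&\text{for Theorem \ref{thm:main}},\\
B^{m+1-\delta}\log2B&\text{for Theorem \ref{thm:iter}}.
\end{cases}
\]

\smallskip\noindent\textit{Step 4---M\"obius inversion.}
Since $h\ge1$, we have $\mathcal M(B)=0$ for $B<1$. Inverting \eqref{eq:M} gives
\[
\Num_h(B)=\sum_{\Nm\mf b\le B}\mu_K(\mf b)\,\mathcal M(B/\Nm\mf b).
\]
Completing the sum of the main terms costs $\lesssim B$.

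The sum of the error terms is controlled by $\sum\Nm\mf b^{-(m+1-\delta_n)}$ or $\sum\Nm\mf b^{-(m+1-\delta)}$. The first converges, since $m\ge1$ and $\delta_n<1$. The second converges unless $m=\delta=1$, that is, unless $(m,n,s)=(1,1,0)$. In that case it contributes one more factor $\log2B$.

Thus $\Num_h(B)$ equals $cB^{m+1}$, for some constant $c$, up to the required error. Comparison with the theorem of Olechnowicz as $B\to\infty$ identifies $c$ as $c_K(f)$, respectively $c_K(f^i)$. Taking $B=X^{n/d}$, respectively $B=X^n$, and renaming $\eps$ proves Theorems \ref{thm:main} and \ref{thm:iter}. \qed

\end{document}
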